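\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Vi}{\bar V}
\newcommand{\vac}{|0\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{Large $N$ Limits of Permutation Orbifolds by Counting Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
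We give a short proof of the theorems of Gem\"unden and Keller on the large $N$ limit of permutation orbifolds of vertex operator algebras. We sort the terms of a structure constant by the set of tensor factors that they occupy. This gives the convergence criterion for nested oligomorphic families without any double cosets. For $\GL(N,q)$ it gives an exact formula in Gaussian binomial coefficients, whose convergence follows from counting the elements of a basis twice.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
In the AdS/CFT correspondence \cite{Mal98}, classical gravity is expected to arise from a sequence of conformal field theories whose central charge tends to infinity. Permutation orbifolds supply many such sequences \cite{LM01,HR14,BKM15}. One fixes a vertex operator algebra (VOA) $V$ and groups $G_N$ of permutations of finite sets $X_N$, and takes the subalgebra $V^{G_N}$ of invariants in $V^{\otimes X_N}$. If $V$ is holomorphic, one may also add twisted sectors to obtain the full orbifold $V^{orb(G_N)}$.

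Gem\"unden and Keller \cite{GK21} made the limit $N\to\infty$ precise. Their result has a general part and a part about one family, and in this note we prove both.

The general part concerns the fixed point VOAs of a \emph{nested oligomorphic} family. If their structure constants converge, then the limits define a vertex algebra (VA) $\Vi$; and they do converge if certain ratios $M$ of group orders converge \cite[Theorems 2.5 and 2.6, Corollary 2.7]{GK21}. The work lies in isolating the dependence on $N$. In \cite{GK21} this is done by classifying the relative positions of three states, through three successive quotients of $G_N\times G_N\times G_N$. In section~\ref{s:nested} we show that no such classification is needed. We record only the \emph{union} of the three supports. The terms with a given union add up to a constant, and it remains to count the translates of a single set.

The second part says that for $\GL(N,q)$ acting on $\F_q^N$ the limit exists, and is also the limit of the full orbifolds \cite[Theorem 3.4]{GK21}. The proof of convergence in \cite{GK21} combines the double coset formula with an estimate for the number of orbits, the asymptotic orders of stabilizers, and inclusion--exclusion relations for three subspaces. Section~\ref{s:GL} needs none of these, and does not use the general criterion either. We sort the terms by the \emph{span} of their support, and find that a structure constant is a fixed linear combination of the numbers
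\[
\qb{N}{d}\left(\qb{N}{d_1}\qb{N}{d_2}\qb{N}{d_3}\right)^{-1/2},\qquad 2d\leq d_1+d_2+d_3\ .
\]
Here $\qb Nd$ is the number of $d$-dimensional subspaces of $\F_q^N$. It is a polynomial of degree $d$ in $q^N$, so these numbers converge.

Counting products of orbit sums by their supports goes back to the work of Farahat and Higman on the center of the group ring of $S_N$ \cite{FH59}; for analogs over $\F_q$ see \cite{Mel14,WW18,KR21}. For symmetric orbifolds, the power counting based on vanishing one-point functions is in \cite{BKM15}. The bound on $d$ is an elementary linear analog of Shearer's inequality \cite{CGFS86}. Two short steps are essentially as in \cite{GK21}, and we prove them for completeness: the passage to the limit in Borcherds' identity, and the standard formula for the weight of a twisted sector. The later paper \cite{GK22} recasts the construction in terms of direct limits and removes the assumption of unitarity, which we do not need either. It also shows that every nested oligomorphic family has a convergent subsequence. We do not use its results.

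\subsection{An Example: Three States over \texorpdfstring{$\F_2$}{F2}}
A small computation shows the mechanism. Take $q=2$, let $L=2^N-1$, and fix a basis vector $u\in V$ of positive weight. Place $u$ at one non-zero point of $\F_2^N$, or at two non-zero points, or at the three non-zero points of a plane, with the vacuum everywhere else. There are $L$, $L(L-1)/2$ and $L(L-1)/6$ ways to do so. Summing over them and dividing by the square root of their number gives invariant states $\alpha$, $\beta$ and $\psi$.

A term of a structure constant vanishes if some point is occupied by exactly one of the three states. Counting the remaining terms gives
\[
f_{\alpha\alpha\alpha}=L^{-1/2}f_{uuu}\ ,\qquad
f_{\beta\alpha\alpha}=\sqrt{2(L-1)/L}\ ,\qquad
f_{\psi\alpha\beta}=\sqrt{3/L}\ .
\]
In each case the power of $L$ is $d-\frac12(d_1+d_2+d_3)$, where $d_i$ is the dimension spanned by the points of the $i$-th state, and $d$ is the dimension spanned by all of them. We will see that this exponent is never positive.

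\section{Nested Families of Permutation Groups}\label{s:nested}

\subsection{The seed VOA}
Let $V=\C\vac\oplus\bigoplus_{n\geq1}V_{(n)}$ be a VOA of CFT type. We leave aside the trivial case $V=\C\vac$. Fix a homogeneous basis $\Phi$ containing $\vac$, and define the \emph{structure constants} by
\[
Y(v,z)w=\sum_{u\in\Phi}f_{uvw}\,z^{\wt u-\wt v-\wt w}\,u\qquad (v,w\in\Phi)\ .
\]
If $V$ is unitary and $\Phi$ is orthonormal, these are the inner products used in \cite{GK21}. From $Y(\vac,z)w=w$ and $Y(v,z)\vac=e^{zL_{-1}}v$ we read off
\begin{equation}\label{onept}
f_{\vac\vac\vac}=1\ ,\qquad f_{uvw}=0\quad\text{if exactly one of $u,v,w$ differs from $\vac$}\ .
\end{equation}

\subsection{Configurations and their orbits}
Let $X_1\subset X_2\subset\cdots$ be finite sets, and let $G_N$ be a group of permutations of $X_N$. A \emph{configuration} is a function $g:X_N\to\Phi$. We extend it by $\vac$ to all later sets. Its \emph{support} is $\supp g=\{x:g(x)\neq\vac\}$ and its \emph{weight} is $|g|=\sum_x\wt g(x)$, so the support has at most $|g|$ points.

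The vectors $e_g=\bigotimes_x g(x)$ form a basis of $V^{\otimes X_N}$, which $G_N$ permutes. In this basis the structure constant belonging to a triple $h=(h_1,h_2,h_3)$ of configurations is
\[
C(h)=\prod_{x}f_{h_1(x)h_2(x)h_3(x)}\ .
\]
It is unchanged when the points are relabeled, and by (\ref{onept}) it does not depend on $N$. Writing $\supp h=\bigcup_i\supp h_i$, we also get from (\ref{onept}):
\begin{equation}\label{twice}
\text{if $C(h)\neq0$, then each point of $\supp h$ lies in at least two of the sets $\supp h_i$.}
\end{equation}

For $K\subset X_N$, let $G(K)^N$ be the group of permutations of $K$ induced by its setwise stabilizer in $G_N$. Let $[K]_N$ be the index in $G_N$ of its pointwise stabilizer $\hat G_N^K$.

\begin{defn}\label{def:nested}
The family $\{G_N\}$ is \emph{nested oligomorphic} if:
\begin{enumerate}
\item[(i)] for each $n$, the number of $G_N$-orbits of configurations of weight $n$ is eventually constant;
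\item[(ii)] for each finite $K$, the group $G(K)^N$ is eventually equal to a fixed group $G(K)$;
\item[(iii)] configurations on $X_N$ that are inequivalent under $G_N$ remain inequivalent under $G_{N+1}$.
\end{enumerate}
\end{defn}

Condition (iii) is the nesting condition in the form in which it is applied in \cite[Propositions 2.2 and 2.3]{GK21}.\footnote{The definition there is worded as $G(X_N)^{N+1}\leq G_N$. Taken literally, this does not provide the $N$-independent orbit representatives in terms of which the theorems there are stated. For example, let $G_N$ be a symmetric group acting on the edge set $X_N$ of a complete graph, and embed $X_N$ in $X_{N+1}$ as an asymmetric initial segment of one fixed infinite tree. Every fixed set of edges is then eventually a forest, so none represents the triangles. Theorem~\ref{thm:limit} holds under either wording, as noted after its proof, and $\GL(N,q)$ satisfies both.}

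\subsection{A basis of states}
Let $\{G_N\}$ be nested oligomorphic. Given $n$, take an $N$ from which on the number in (i) is constant, and choose a set $\cB_n$ of representatives for the orbits of weight $n$. By (iii) they stay inequivalent, so they represent the orbits for all larger $N$ as well. Hence for large $N$ the vectors
\[
\phi^N_g=|G_Ng|^{-1/2}\sum_{g'\in G_Ng}e_{g'}\qquad(g\in\cB_n)
\]
form a basis of $V^{G_N}_{(n)}$. In the unitary case this is the orthonormal basis of \cite{GK21}. We put $\cB=\bigcup_n\cB_n$.

\subsection{Structure constants and their limit}
The coefficient of $\phi^N_g$ in an invariant vector is $|G_Ng|^{-1/2}$ times the sum of the coefficients of the $e_{g'}$ with $g'\in G_Ng$. The structure constants of $V^{G_N}$ are therefore
\begin{equation}\label{expand}
f^N_{g_1g_2g_3}=\big(|G_Ng_1|\,|G_Ng_2|\,|G_Ng_3|\big)^{-1/2}\sum_{h\in G_Ng_1\times G_Ng_2\times G_Ng_3}C(h)\ .
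\end{equation}

\begin{thm}\label{thm:formula}
Let $\{G_N\}$ be nested oligomorphic, let $g_1,g_2,g_3\in\cB$, and put $K_i=\supp g_i$. There are a finite collection $\cS$ of finite sets and constants $\gamma_K$, both independent of $N$, such that for large $N$
\[
f^N_{g_1g_2g_3}=\sum_{K\in\cS}\gamma_K\,M(K,N)\ ,\qquad
M(K,N)=\frac{[K]_N}{\big([K_1]_N[K_2]_N[K_3]_N\big)^{1/2}}\ .
\]
Each $K\in\cS$ is a union $\kappa_1K_1\cup\kappa_2K_2\cup\kappa_3K_3$, with $\kappa_i\in G_N$, in which every point is covered at least twice.
\end{thm}

Since $M(K,N)^2=|\hat G_N^{K_1}||\hat G_N^{K_2}||\hat G_N^{K_3}|/(|G_N||\hat G_N^K|^2)$, this is exactly the factor called $M(\kappa,N)$ in \cite{GK21}. It depends on $\kappa$ only through the union $K$, which is why it suffices to keep track of $K$.

\begin{proof}
Let $s_K^N$ be the sum of the terms $C(h)$ in (\ref{expand}) with $\supp h=K$. It depends only on the $G_N$-orbit of $K$. The whole sum is thus $\sum_K|G_NK|\,s^N_K$, where $K$ runs through representatives for the orbits of sets with at most $|K_1|+|K_2|+|K_3|$ points. A set can be viewed as the configuration which equals a fixed $u\in\Phi\setminus\{\vac\}$ on it and $\vac$ elsewhere. So these representatives can be taken from $\cB$, independently of $N$.

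Only finitely many configurations of weight $|g_i|$ are supported in a given $K$. By (iii), the set of those lying in $G_Ng_i$ can only shrink as $N$ grows. Hence $s^N_K$ is eventually a constant $s_K$. By (ii) and the orbit-stabilizer theorem, for large $N$
\[
|G_NK|=[K]_N/|G(K)|\ ,\qquad |G_Ng_i|=[K_i]_N/A_i\ ,
\]
where $A_i$ is the order of the stabilizer of $g_i$ in $G(K_i)$. This gives the formula, with $\gamma_K=s_K\sqrt{A_1A_2A_3}/|G(K)|$. Keep in $\cS$ only the $K$ with $s_K\neq0$. The last assertion is then (\ref{twice}).
\end{proof}

We now pass to the limit.

\begin{thm}\label{thm:limit}
Let $\{G_N\}$ be nested oligomorphic, and suppose that $f_{g_1g_2g_3}=\lim_{N\to\infty}f^N_{g_1g_2g_3}$ exists for all $g_i\in\cB$. Then $\Vi=\bigoplus_{g\in\cB}\C\phi_g$, graded by $\wt\phi_g=|g|$, is a vertex algebra with
\[
Y(\phi_{g_2},z)\phi_{g_3}=\sum_{g_1\in\cB}f_{g_1g_2g_3}\,z^{|g_1|-|g_2|-|g_3|}\,\phi_{g_1}\ .
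\]
\end{thm}

\begin{proof}
Each $\cB_n$ is finite and no weight is negative, so the right hand side is a Laurent series with coefficients in $\Vi$. Let $\vac$ be the basis vector of weight $0$, and write $Y(u,z)=\sum_n u_nz^{-n-1}$. The remaining axioms \cite{LL04} are $Y(\vac,z)u=u$, $Y(u,z)\vac=u+O(z)$, and Borcherds' identity
\[
\sum_{j\geq0}\binom mj(u_{n+j}v)_{m+k-j}w=\sum_{j\geq0}(-1)^j\binom nj\Big(u_{m+n-j}(v_{k+j}w)-(-1)^nv_{n+k-j}(u_{m+j}w)\Big)\ .
\]
Fix basis vectors $u,v,w$ and $k,m,n\in\Z$. Once $j$ exceeds a bound independent of $N$, the vectors $u_{n+j}v$, $v_{k+j}w$ and $u_{m+j}w$ have negative weight and vanish. Each coefficient of each axiom is therefore a fixed polynomial equation in finitely many structure constants. The $f^N$ satisfy it for large $N$, because $V^{G_N}$ is a vertex algebra. So do their limits.
\end{proof}

This proof uses only condition (i). It applies to any labeling of the orbits of each weight by a fixed finite set. Together the two theorems give:

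\begin{cor}\label{cor:criterion}
Let $\{G_N\}$ be nested oligomorphic. If the factors $M(K,N)$ in theorem~\ref{thm:formula} converge for all $g_1,g_2,g_3\in\cB$, then the VOAs $V^{G_N}$ converge to a vertex algebra $\Vi$.\qed
\end{cor}

\subsection{An example: symmetric groups}
The groups $S_N$ acting on $\{1,\dots,N\}$ are nested oligomorphic, with $[K]_N=N(N-1)\cdots(N-|K|+1)$. Thus $M(K,N)\sim N^{|K|-(|K_1|+|K_2|+|K_3|)/2}$. If $n_3$ points of $K$ are covered three times and the others twice, the exponent is $-n_3/2$. So the limit exists, as found in \cite{BKM15}.

\section{The \texorpdfstring{$\GL(N,q)$}{GL(N,q)} orbifolds and their limit}\label{s:GL}
Let $G_N=\GL(N,q)$ act on $X_N=\F_q^N$, which we embed in $\F_q^{N+1}$ by appending a zero. Write $\langle K\rangle$ for the span of $K$. Every isomorphism between two subspaces of $\F_q^N$ extends to an element of $G_N$. For configurations $g,g'$ on $X_N$ this means that
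\begin{equation}\label{intrinsic}
g'\in G_Ng\iff\text{some linear isomorphism $\langle\supp g\rangle\to\langle\supp g'\rangle$ carries $g$ to $g'$}\ .
\end{equation}
The right hand side does not involve $N$, which gives (iii). Likewise $G(K)^N$ consists of the permutations of $K$ that extend to linear automorphisms of $\langle K\rangle$, which gives (ii). For $N\geq n$, every configuration of weight $n$ can be moved into $\F_q^n$, and with (\ref{intrinsic}) this gives (i). So the family is nested oligomorphic.

The number of $d$-dimensional subspaces of $\F_q^N$ is
\begin{equation}\label{gauss}
\qb Nd=\prod_{j=0}^{d-1}\frac{q^N-q^j}{q^d-q^j}\ .
\end{equation}

\begin{prop}\label{prop:GL}
Let $g_1,g_2,g_3\in\cB$ and $d_i=\dim\langle\supp g_i\rangle$. There are constants $\gamma_d$ such that for large $N$
\begin{equation}\label{GLformula}
f^N_{g_1g_2g_3}=\sum_{0\leq 2d\leq d_1+d_2+d_3}\gamma_d\,\qb Nd\left(\qb N{d_1}\qb N{d_2}\qb N{d_3}\right)^{-1/2}\ .
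\end{equation}
In particular the VOAs $V^{\GL(N,q)}$ converge to a vertex algebra $\Vi$.
\end{prop}

\begin{proof}
Sort the terms $C(h)$ in (\ref{expand}) by the subspace $U=\langle\supp h\rangle$. By (\ref{intrinsic}), an isomorphism $U\to U'$ matches the terms belonging to $U$ with those belonging to $U'$, even if $U$ and $U'$ lie in different spaces $\F_q^N$. So the terms belonging to $U$ add up to a number $s_d$ that depends only on $d=\dim U$, and the whole sum is $\sum_ds_d\qb Nd$. Sorting the elements of $G_Ng_i$ in the same way gives $|G_Ng_i|=m_i\qb N{d_i}$, with $m_i>0$ independent of $N$.

Suppose that $C(h)\neq0$, and choose a basis $B$ of $U$ inside $\supp h$. By (\ref{twice}), each element of $B$ lies in at least two of the sets $\supp h_i$. But $\supp h_i$ contains at most $d_i$ linearly independent vectors. Hence
\[
2d\ \leq\ \sum_{i=1}^3|B\cap\supp h_i|\ \leq\ d_1+d_2+d_3\ .
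\]
This proves (\ref{GLformula}), with $\gamma_d=s_d/\sqrt{m_1m_2m_3}$. By (\ref{gauss}), the factor multiplying $\gamma_d$ is asymptotic to a constant times $q^{N(2d-d_1-d_2-d_3)/2}$, so it converges. Now apply theorem~\ref{thm:limit}.
\end{proof}

We turn to the full orbifolds. Let $V$ be holomorphic of central charge $c>0$. As in \cite{EG18}, this includes that $V$ is rational and $C_2$-cofinite. The tensor powers of $V$ are then holomorphic too. We use the following general result of Dong, Li and Mason \cite[Theorems 2 and 4]{DLM00}. If $\sigma$ is an automorphism of finite order of a holomorphic VOA $W$ of central charge $c_W$, then $W$ has a unique irreducible $\sigma$-twisted module $W(\sigma)$, and on the upper half plane
\begin{equation}\label{DLM}
\tr_{W(\sigma)}e^{2\pi i\tau(L_0-c_W/24)}\ \propto\ \tr_W\sigma\, e^{2\pi i(-1/\tau)(L_0-c_W/24)}\ .
\end{equation}
Here $\propto$ denotes equality up to a non-zero constant.

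Take $W=V^{\otimes X_N}$. The holomorphic orbifold is an extension of the VOA $V^{G_N}$, with the same conformal vector, of the form
\begin{equation}\label{orb}
V^{orb(G_N)}=V^{G_N}\oplus\bigoplus_{[\sigma]\neq[1]}T_\sigma\ .
\end{equation}
The sum runs over the non-trivial conjugacy classes of $G_N$, and the $V^{G_N}$-submodule $T_\sigma\subset W(\sigma)$ consists of the invariants of the centralizer of $\sigma$. As in \cite{GK21}, the orbifolds at finite $N$ are taken as given. For $c$ divisible by $24$ they are constructed in \cite{EG18}, assuming the expected representation theory of $V^{G_N}$; on the rationality of $V^{G_N}$ see the recent preprint \cite{Rie26}. The argument below applies to any extension of the form (\ref{orb}), whatever the submodules $T_\sigma$ are.

\begin{thm}\label{thm:orb}
Let $V$ be a holomorphic VOA of CFT type whose central charge $c$ is a positive multiple of $24$. Then
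\[
V^{orb(\GL(N,q))}_{(n)}=V^{\GL(N,q)}_{(n)}\qquad\text{for all}\quad n<\frac c{32}\,(q^N-q^{N-1})\ .
\]
Consequently the orbifolds $V^{orb(\GL(N,q))}$ converge, and their limit is the vertex algebra $\Vi$ of proposition~\ref{prop:GL}.
\end{thm}

\begin{proof}
Let $\sigma\neq1$ have cycles of lengths $\ell_1,\dots,\ell_r$ on $X_N$. We first derive the known formula for the lowest weight $\rho_\sigma$ of $W(\sigma)$; compare \cite{BDM02}. Let $\chi(\tau)=e^{-2\pi i\tau c/24}(1+\cdots)$ be the character of $V$. The basis vector $e_g$ is fixed by $\sigma$ exactly when $g$ is constant on every cycle. So the right hand side of (\ref{DLM}) is $\prod_j\chi(-\ell_j/\tau)$. Applied to the identity automorphism of $V$, (\ref{DLM}) says that $\chi(-1/\tau)\propto\chi(\tau)$. The character of $W(\sigma)$ is therefore proportional to $\prod_j\chi(\tau/\ell_j)$. Comparing leading exponents, with $c_W=c\sum_j\ell_j$, gives
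\[
\rho_\sigma=\frac c{24}\sum_j\Big(\ell_j-\frac1{\ell_j}\Big)\ \geq\ \frac c{32}\sum_{\ell_j\geq2}\ell_j\ .
\]
The last sum counts the points moved by $\sigma$. The fixed points form a proper subspace, so the sum is at least $q^N-q^{N-1}$. By (\ref{orb}) this proves the first statement.

For fixed $n$ and large $N$, the $\phi_g^N$ with $g\in\cB_n$ are thus a basis of $V^{orb(G_N)}_{(n)}$. Since $V^{G_N}$ is a subalgebra, their structure constants are still the $f^N_{g_1g_2g_3}$. By proposition~\ref{prop:GL} these converge to the structure constants of $\Vi$.
\end{proof}

Formula (\ref{GLformula}) also shows how the limit is approached. Only the term with $2d=d_1+d_2+d_3$ can survive, and the error is $O(q^{-N/2})$, that is, of the order of the inverse square root of the central charge $cq^N$. The constant $f_{\psi\alpha\beta}$ in the introduction decays at exactly this rate.

\end{document}
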